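\documentclass[10pt]{article}

\usepackage{amssymb, amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Fact}{Fact}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}

\title{Sharp inequalities for dilations of Borel sets under Gaussian, pinched log-concave and Student measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dilation inequality of Nazarov--Sodin--Volberg, Bobkov--Nazarov and Fradelizi is optimal over all $s$-concave probabilities, but not for their basic examples. We find the optimal inequality for the Gaussian measure, for all Borel sets, all dilation factors and all dimensions. It is the first member of a scale of optimal inequalities for log-concave probabilities whose potential has a Hessian pinched with ratio $\ka$. Each of them is strictly stronger than the inequality of Nazarov, Sodin and Volberg, which is their limit as $\ka\to\infty$. For every $s<0$, we also find the optimal inequality for the $s$-concave Student measure. The proofs rest on a localization theorem whose needles remain Gaussian, pinched or Student.
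\end{abstract}

\section{Introduction}

The aim of this paper is to determine how large a Borel set can be when the measure of its dilation is prescribed. For the class of all $s$-concave probabilities the answer was given by Fradelizi \cite{F} and by Bobkov and Nazarov \cite{BN}. We solve the problem for the Gaussian measure, for a scale of classes joining it to the whole log-concave class, and for the Student measures. In each case the extremal sets depend on one coordinate. They consist of a solid slab, possibly trivial, inside a region filled with very thin stripes.

We begin with some notation. Throughout, $t>1$ and $\theta=\frac{2}{t+1}$. The $t$-dilation of a Borel set $F\subset\R^n$ is
$$
F_t=\{x\in\R^n;\ |F\cap L|>\theta|L|\ \hbox{for some segment}\ L\ni x\},
$$
where $|\cdot|$ denotes length. It is an analytic set, hence universally measurable, and it commutes with invertible affine maps. By Lebesgue's density theorem on parallel lines, $F\setminus F_t$ is Lebesgue negligible. If $K$ is open and convex, then $K_t=K+\frac{t-1}{2}(K-K)$, which is $tK$ when $K=-K$ \cite[Fact 1]{F}. A probability $\mu$ is $s$-concave if
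$$
\mu(\lambda A+(1-\lambda)B)\ge\big(\lambda\mu(A)^s+(1-\lambda)\mu(B)^s\big)^{1/s}
$$
for all $\lambda\in[0,1]$ and all compact sets $A,B$ of positive measure. The limit case $s=0$ is log-concavity. The standard Gaussian distribution function is denoted by $\Phi$.

Dilations of symmetric convex sets were first studied by Borell \cite{Bor1}. The sharp bounds for such sets are due to Lov\'asz and Simonovits \cite{LS} for $s=0$ and to Gu\'edon \cite{G} for other values of $s$. Nazarov, Sodin and Volberg \cite{NSV} passed to Borel sets and proved that every log-concave probability satisfies
\begin{equation}\label{NSV}
\mu(F^c)\ge\mu(F_t^c)^{\theta}.
\end{equation}
The main theorem of \cite{F}, obtained independently in \cite{BN}, asserts that if $\mu$ is $s$-concave, $s\le1$, and $\mu(F_t)<1$, then
\begin{equation}\label{Fra}
\mu(F^c)\ge\big(\theta\,\mu(F_t^c)^s+1-\theta\big)^{1/s}.
\end{equation}
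This inequality was later carried to infinite dimension by Bobkov and Melbourne \cite{BM} and to weighted manifolds by Klartag \cite{K1}. Tsuji \cite{T} studied other curvature bounds, for strongly convex sets.

A lower bound on the Hessian of the potential does not improve (\ref{NSV}). Indeed, the problem is affine invariant, and the extremal exponential law is a limit of uniformly log-concave laws. For the Gaussian measure, the optimal result is known for symmetric convex sets: by the S-inequality of Lata{\l}a and Oleszkiewicz \cite{LO}, symmetric slabs are extremal. On the Gaussian line, symmetric intervals are also optimal for the derivative at $t=1$ \cite{T}. Our first theorem settles the case of Borel sets, for which slabs are no longer extremal.

\begin{Thm}\label{Gauss}
Let $\gamma$ be a non-degenerate Gaussian probability on $\R^n$, let $F$ be a Borel set and $t>1$. Then $\gamma(F^c)\ge D_t\big(\gamma(F_t^c)\big)$, where
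$$
D_t(p)=\begin{cases}
\dfrac{2t}{t+1}\,\Phi\Big(\dfrac{\Phi^{-1}(p)}{t}\Big)&\hbox{if } 0\le p\le\frac12,\\[3mm]
\dfrac{2}{t+1}\,p+\dfrac{t-1}{t+1}&\hbox{if } \frac12\le p\le1.
\end{cases}
$$
For all $n\ge1$, $t>1$ and $p\in(0,1)$, the number $D_t(p)$ is the infimum of $\gamma(F^c)$ over the Borel sets with $\gamma(F_t^c)\ge p$.
\end{Thm}

As $p\to0$ we have $D_t(p)=p^{1/t^2+o(1)}$, so the exponent $\frac2{t+1}$ of (\ref{NSV}) becomes $\frac1{t^2}$. For $p\ge\frac12$, the Gaussian measure satisfies (\ref{Fra}) with $s=1$, as if it were uniform on a segment.

Theorem \ref{Gauss} is a particular case of our main result, which concerns the following classes of probabilities with a density.
\begin{itemize}
\item For $1\le\ka<\infty$, the class $\G_\ka(\R^n)$ consists of the densities $e^{-V}$ such that $V-Q$ and $\ka Q-V$ are convex for some positive definite quadratic form $Q$. Thus $\G_1$ is the Gaussian class.
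\item For $s<0$ and $\beta=-1/s$, the Student class $\St_s(\R^n)$ consists of the invertible affine images of the density proportional to $(1+|x|^2)^{-(n+\beta)/2}$. These measures are $s$-concave by Borell's characterization \cite{Bor2}.
\end{itemize}
By a {\it pair} $(I,B)$ we mean a non-empty compact interval $I$, possibly a point, contained in a closed interval $B\subset\R$, possibly unbounded. We put
$$
B^I=B+\frac{t-1}{2}(I-I),\qquad \nu\langle I,B\rangle=\theta\,\nu(B)+(1-\theta)\,\nu(I),
$$
and we call $\nu\langle I,B\rangle$ the value of the pair. For a class $\M$ and $0<q<1$, let
\begin{equation}\label{Psi}
\Psi_\M(q)=\sup\big\{\nu\langle I,B\rangle;\ \nu\in\M(\R),\ (I,B)\ \hbox{a pair},\ \nu(B^I)\le q\big\}.
\end{equation}

\begin{Thm}\label{Main}
Let $\M=\G_\ka$ with $\ka\ge1$, or $\M=\St_s$ with $s<0$. For all $n\ge1$, $t>1$ and $q\in(0,1)$,
$$
\sup\big\{\mu(F);\ \mu\in\M(\R^n),\ F\ \hbox{Borel},\ \mu(F_t)\le q\big\}=\Psi_\M(q).
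$$
\end{Thm}

The next theorem identifies the extremal cases in (\ref{Psi}) and compares the result with (\ref{NSV}) and (\ref{Fra}). For $z\in\R$, let $\nu_z\in\G_\ka(\R)$ have density proportional to
$$
\exp\Big(-\frac{x^2}{2}-\frac{\ka-1}{2}(z-x)_+^2\Big).
$$
Let $\nu_{-\infty}$ and $\nu_{+\infty}$ be the centered Gaussian laws of variances $1$ and $1/\ka$. We write $G_z$ for the distribution function of $\nu_z$, and $\sigma$ for the probability on $\R$ with density proportional to $(1+x^2)^{-(1+\beta)/2}$.

\begin{Thm}\label{Extr}
i) With $b_z=G_z^{-1}(q)$, we have
$$
\Psi_{\G_\ka}(q)=\max_{z\in[-\infty,+\infty]}\ \max_{x\le b_z}\ \Big[G_z\big(\theta b_z+(1-\theta)x\big)-(1-\theta)G_z(x)\Big].
$$
Moreover $1-\Psi_{\G_\ka}(q)>(1-q)^\theta$, with equality in the limit $\ka\to\infty$. In addition,
\begin{equation}\label{tau}
1-\Psi_{\G_\ka}(q)\ge D_\tau(1-q),\qquad\hbox{where}\quad\tau=1+\frac{t-1}{\sqrt\ka}.
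\end{equation}
ii) Let $q=\sigma([-b,b])$. If $s\le-1$, or if $1-q\le\sigma([\sqrt t,+\infty))$, then
$$
\Psi_{\St_s}(q)=\max_{0\le c\le b/t}\Big[\theta\,\sigma\big(|x|\le b-(t-1)c\big)+(1-\theta)\,\sigma\big(|x|\le c\big)\Big].
$$
\end{Thm}

\noindent{\bf Remarks:}\\
1) Every log-concave density is an $L^1$ limit of members of $\bigcup_\ka\G_\ka$: convolve it with a narrow Gaussian, multiply by $e^{-\e|x|^2}$ and normalize. Hence Theorems \ref{Main} and \ref{Extr} contain (\ref{NSV}).

\smallskip\noindent
2) Since $\sigma(|x|>y)$ is asymptotic to a multiple of $y^{-\beta}$, part ii) gives
$$
\lim_{q\to1}\frac{1-\Psi_{\St_s}(q)}{1-q}=\min_{0<c\le1/t}\Big[\frac{\theta}{(1-(t-1)c)^{\beta}}+\frac{1-\theta}{c^{\beta}}\Big]=\frac{\big(t-1+2^{1/(\beta+1)}\big)^{\beta+1}}{t+1}.
$$
The corresponding constant in (\ref{Fra}) is $(\frac{t+1}2)^\beta$. It is smaller for every $t>1$, by a factor which tends to $2^\beta$ as $t\to\infty$.

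\smallskip\noindent
3) In the range not covered by ii), Theorem \ref{Main} still gives the exact answer, as a maximum over the endpoints of two intervals. We have no analogue for $s<0$ of the scale $\G_\ka$ between $\St_s$ and the whole $s$-concave class, and we prove nothing new for $s>0$.

\medskip
In section 2 we construct the extremal sets and we treat convex sets. Section 3 contains consequences for functions satisfying a Remez inequality. The three theorems are proved in section 4.

\section{Two examples of dilations}

\subsection{Striped sets}

For a pair $(I,B)$, let $r=\frac{t-1}2|I|$. Then $B^I=B+[-r,r]$ and $\theta r=(1-\theta)|I|$. Put
$$
f_{I,B}=\theta\one_B+(1-\theta)\one_I .
$$
Suppose that a segment $L$ meets $B$ and contains a point at distance at least $r+\e$ from $B$, where $\e\ge0$. Then
\begin{equation}\label{pairadm}
\int_Lf_{I,B}\le\theta(|L|-r-\e)+(1-\theta)|I|=\theta(|L|-\e).
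\end{equation}

\begin{Fact}\label{stripes}
Let $\mu$ be a probability on $\R^n$ whose first marginal $\nu$ has a density. Let $(I,B)$ be a pair with $\nu(B^I)\le q$, where $0<q<1$. Then there are Borel sets $F$ with $\mu(F_t)\le q$ and $\mu(F)$ arbitrarily close to $\nu\langle I,B\rangle$.
\end{Fact}

\pf We may assume that $\nu(B)>0$. Shrinking the two intervals, with an arbitrarily small loss in value, we may also assume that $\nu(B^I+[-\e,\e])\le q$ for some $\e>0$. For $0<\delta<\theta\e/2$, let
$$
\Pi=\bigcup_{j\in\mathbb Z}[j\delta,(j+\theta)\delta],\qquad E=I\cup(B\cap\Pi),\qquad F=E\times\R^{n-1}.
$$
The function $\one_E-f_{I,B}=(\one_\Pi-\theta)\one_{B\setminus I}$ has integral at most $2\delta$ in absolute value on every segment. Hence $\mu(F)\to\nu\langle I,B\rangle$ as $\delta\to0$. By (\ref{pairadm}), $|E\cap L|\le\theta|L|$ for every segment $L$ which is not contained in $B^I+[-\e,\e]$. Projecting segments onto the first axis, we get $F_t\subset(B^I+[-\e,\e])\times\R^{n-1}$.\qed

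Every member of $\M(\R)$ is the first marginal of a member of $\M(\R^n)$. So Fact \ref{stripes} proves the inequality $\ge$ in Theorem \ref{Main}.

In the Gaussian case with $q=\Phi(b)>\frac12$, the best pair will be $I=[-b/t,b/t]$, $B=(-\infty,b/t]$. The set $F$ is then a slab with stripes on one side, and its dilation is nearly contained in the half-space $\{x_1\le b\}$.

\subsection{Convex sets}

A convex set has no stripes, and a better bound holds for it. The localization theorem of section 4 gives the following Student analogue of the S-inequality, with no symmetry assumption.

\begin{Prop}
Let $\mu\in\St_s(\R^n)$ and let $K$ be an open convex set. If $\mu(K)=\sigma([-a,a])$, then $\mu(K_t)\ge\sigma([-ta,ta])$.
\end{Prop}

\pf We first treat bounded intervals, by the computation of \cite[Proposition 3.1]{T} (see also \cite{BZ} for related inequalities on the Cauchy line). Let $\psi=e^{-V}$ be the density of $\sigma$. Move an interval $(x,y)$ with $x+y\ge0$ at speeds $\dot x=1/\psi(x)$ and $\dot y=1/\psi(y)$. This preserves its measure, and the derivative of $(y-x)(\psi(x)+\psi(y))$ is
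$$
2\sinh\big(V(y)-V(x)\big)-(1+\beta)\frac{(y^2-x^2)(1+xy)}{(1+x^2)(1+y^2)}.
$$
By the Cauchy--Schwarz inequality, the subtracted term is at most
$$
\frac{(1+\beta)(y^2-x^2)}{\sqrt{(1+x^2)(1+y^2)}}=2(1+\beta)\sinh\frac{V(y)-V(x)}{1+\beta}\le2\sinh\big(V(y)-V(x)\big).
$$
So among intervals of given measure, the symmetric one minimizes $(y-x)(\psi(x)+\psi(y))$. For a bounded open interval $J$, define $w(t)$ by $\sigma(J_t)=\sigma([-w(t),w(t)])$. The minimality just proved reads $tw'(t)\ge w(t)$, whence $w(t)\ge tw(1)$.

Now suppose that $\mu(K_t)<\sigma([-b,b])$ for some finite $b$. Let $\nu$ be a Student measure on a line $D$ with $\nu(K_t)\le\sigma([-b,b])$. Since $(K\cap D)_t\subset K_t$, the interval $K\cap D$ is bounded, and the first part gives $\nu(K)\le\sigma([-b/t,b/t])$. Theorem \ref{Loc} below, applied to $K$ and $K_t^c$, gives the same bound for $\mu(K)$. Thus $b\ge ta$.\qed

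\section{Deviation and Kahane-Khintchine type inequalities}

Let $f$ be a Borel function on $\R^n$ satisfying the Remez inequality
$$
\sup_L|f|\le\Big(\frac{C|L|}{|E|}\Big)^d\sup_E|f|
$$
for every segment $L$ and every Borel set $E\subset L$ of positive length. These are the functions of bounded Chebyshev degree of \cite{F}. With $g=|f|^{1/d}$, the definition of the dilation gives
\begin{equation}\label{level}
\{g\le\lambda\}_{2u-1}\subset\{g\le Cu\lambda\}\qquad(u>1,\ \lambda>0).
\end{equation}

\begin{Cor}
Let $\mu\in\G_\ka(\R^n)$ and let $M>0$ be a median of $g$. For $u>1$ and $p\ge1$,
$$
\mu(g>CMu)\le\Phi\Big(-\sqrt{\frac{\pi}{2\ka}}\,(u-1)\Big),\qquad \|g\|_{L^p(\mu)}\le CM(1+\sqrt{\ka p}).
$$
If $\mu$ is Gaussian, then also $\mu(g\le\e M)\le C\e/2$ for $0<\e<1$.
\end{Cor}

For comparison, (\ref{NSV}) yields the tail $2^{-u}$, a linear growth in $p$, and the bound $C\e\ln2$.

\medskip
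\pf Take $F=\{g\le M\}$ and $t=2u-1$. The first bound is trivial if $\mu(F_t^c)=0$. Otherwise write $\mu(F_t^c)=\Phi(-b)$, with $b\ge0$. Theorem \ref{Main} and (\ref{tau}) give
$$
\frac12\ge\frac{2\tau}{\tau+1}\Phi\Big(-\frac b\tau\Big)\ge\frac{2\tau}{\tau+1}\Big(\frac12-\frac{b}{\tau\sqrt{2\pi}}\Big).
$$
Hence $b\ge\sqrt{2\pi}(\tau-1)/4=\sqrt{\pi/(2\ka)}\,(u-1)$, and (\ref{level}) gives the tail bound. It says that $g/(CM)$ is stochastically dominated by $1+\sqrt{2\ka/\pi}\,Z_+$, where $Z$ is standard Gaussian. The moment bound follows since $\|Z\|_p\le\sqrt p$.

The last bound is trivial if $C\e\ge1$. Otherwise take $F=\{g\le\e M\}$ and $1<u<1/(C\e)$. Then $F_{2u-1}\subset\{g<M\}$ has measure at most $\frac12$, so $\mu(F)\le\frac1{2u}$ by Theorem \ref{Gauss}. Let $u$ tend to $1/(C\e)$.\qed

\section{Proof of Theorems \ref{Gauss}, \ref{Main} and \ref{Extr}}

The localization used in \cite{LS,NSV,BN,F} produces needles carried by segments, and these do not belong to our classes. From now on $\M$ is $\G_\ka$ or $\St_s$. We call {\it needle} a probability carried by a line of $\R^n$ which belongs to $\M(\R)$ in an affine parametrization of that line.

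\begin{Thm}\label{Loc}
Let $F,A\subset\R^n$ be disjoint universally measurable sets, $p>0$ and $c\ge0$. Suppose that $\nu(F)\le c$ for every needle $\nu$ with $\nu(A)\ge p$. Then $\mu(F)\le c$ for every $\mu\in\M(\R^n)$ with $\mu(A)>p$.
\end{Thm}

Following Fradelizi and Gu\'edon \cite{FG}, we treat localization as an optimization problem. For $\G_\ka$, the perturbation that we use is an infinitesimal step of Eldan's stochastic localization \cite{E}. The idea of steering that process so as to preserve a constraint is known, see \cite{K2}, \cite{EKZ} and \cite[section 4.2]{KV}. The Student class requires a different perturbation.

\bigskip
{\bf Step 1: Proof of the localization theorem.}

\medskip
Both classes are stable under taking marginals. This is classical for $\St_s$. For $\G_\ka$ we may assume that $Q=|x|^2/2$, and we split $x=(y,z)$ orthogonally. Then $\int e^{|y|^2/2-V(y,z)}dz$ is log-concave in $y$ by Pr\'ekopa's theorem, and $\int e^{\ka|y|^2/2-V(y,z)}dz$ is log-convex in $y$ by H\"older's inequality. Conversely, for $d\le n$, every member of $\M(\R^d)$ is a marginal of a member of $\M(\R^n)$.

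Let $\overline\M$ be the set of images of members of $\M(\R^n)$ under arbitrary affine maps $\R^n\to\R^n$. By the above, it consists of the Dirac measures and of the members of $\M$ on the affine subspaces of dimensions $1,\dots,n$.

Call a member of $\G_\ka$ {\it normalized} if one can take $Q=|x|^2/2$ and $V$ is minimal at $0$. In $\St_s$, call normalized the standard Student measure. Every member of $\M$ is an invertible affine image of a normalized one. In $\G_\ka$, the normalized potentials are convex and satisfy $|x|^2/2\le V-V(0)\le\ka|x|^2/2$. So in both classes, every sequence of normalized densities has a subsequence converging pointwise and in $L^1$ to a normalized density.

Put $\phi(x)=\log(1+|x|)$. This function is integrable for every member of $\overline\M$.

\begin{Lem}\label{split}
Let $\nu\in\overline\M$ have support of dimension $d\ge2$ and let $A$ be a Borel set. There is an integer $N$, and there are probabilities $\nu_{k,\eta}\in\overline\M$, for $1\le k\le N$ and $\eta$ near $0$, such that
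$$
\frac{d\nu_{k,\eta}}{d\nu}=1+\eta u_k+\eta^2w_k+O(|\eta|^3)\quad\hbox{in } L^1\big((1+\phi)\nu\big).
$$
Here $\int_Au_k\,d\nu=0$ for all $k$, the $u_k$ are not all zero, and $\sum_kw_k=0$.
\end{Lem}

\pf We identify the support of $\nu$ with $\R^d$.

Let $\M=\G_\ka$. The affine functions form a space of dimension at least $3$. So some non-zero affine function $u$ satisfies $\int u\,d\nu=\int_Au\,d\nu=0$. Take $N=1$, and let $\nu_{1,\eta}$ be proportional to $e^{\eta u-\eta^2u^2/2}\nu$. It belongs to $\G_\ka$: add to $Q$ the quadratic part of $\eta^2u^2/2$. The quotient $(e^{v-v^2/2}-1-v)/v^3$ is bounded on $\R$, so the expansion holds with $u_1=u$ and $w_1=0$.

Let $\M=\St_s$. We may assume that $\nu$ has density proportional to $(1+|x|^2)^{-\alpha}$, where $\alpha=(d+\beta)/2$. Consider the unit vector
$$
\xi(x)=\frac{(1,x)}{\sqrt{1+|x|^2}}\in\R^{d+1},
$$
and let $\mathcal Q$ be the space of quadratic forms in $\xi$. Its elements are bounded functions of $x$, and it contains the constants. If $u\in\mathcal Q$ and $\sup|u|<1$, then $(1+u)(1+|x|^2)$ is a positive definite quadratic form in $(1,x)$. Hence $(1+u)^{-\alpha}\nu$ is proportional to a member of $\St_s$.

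Choose orthonormal coordinates $\xi_0,\dots,\xi_d$ in which the matrix
$$
\int\xi\otimes\xi\,\big(\one_A-\nu(A)\big)\,d\nu
$$
is diagonal, with entries $\lambda_0,\dots,\lambda_d$. Since $d\ge2$, there are numbers $v_0,\dots,v_d$, not all equal, with $\sum\lambda_iv_i=0$. The functions
$$
\sum_iv_i\xi_i^2\qquad\hbox{and}\qquad(v_i-v_j)\xi_i\xi_j\quad(i<j)
$$
belong to $\mathcal Q$, are uncorrelated with $\one_A$, and are not all constant. By Lagrange's identity and $|\xi|=1$, the sum of their squares also belongs to $\mathcal Q$:
$$
\Big(\sum_iv_i\xi_i^2\Big)^2+\sum_{i<j}(v_i-v_j)^2\xi_i^2\xi_j^2=\sum_iv_i^2\xi_i^2 .
$$
Subtract from each of these functions its mean, and call the results $u_1,\dots,u_N$. Then $\int u_k\,d\nu=\int_Au_k\,d\nu=0$, and $U=\frac1N\sum u_k^2$ still belongs to $\mathcal Q$. Uniformly on $\R^d$,
$$
\Big(1-\frac\eta\alpha u_k+\eta^2\frac{\alpha+1}{2\alpha^2}U\Big)^{-\alpha}=1+\eta u_k+\eta^2\frac{\alpha+1}{2\alpha}(u_k^2-U)+O(|\eta|^3).
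$$
Let $\nu_{k,\eta}$ be proportional to this function times $\nu$. The second order coefficients add up to zero. Normalizing subtracts from each of them its mean, so their sum remains zero.\qed

\noindent{\bf Proof of Theorem \ref{Loc}: }
The hypothesis passes to subsets of $F$ and $A$, so by inner regularity we may assume that both are compact. Choose a smooth non-decreasing function $h$ with $h=-1$ on $[0,p]$ and $h=0$ on $[\mu(A),1]$. Then
\begin{equation}\label{low}
\nu(F)+h(\nu(A))\le c\quad\hbox{if $\nu$ is a needle or a Dirac measure.}
\end{equation}
For Dirac measures this holds because $F$ and $A$ are disjoint.

For a finite signed measure $\rho$, let $\mathcal E(\rho)=\iint e^{-|x-y|^2}d\rho(x)d\rho(y)$. By the Fourier transform, $\mathcal E(\rho)>0$ if $\rho\ne0$. For $\e>0$, consider on $\overline\M$ the functional
$$
H(\nu)=\nu(F)+h(\nu(A))+\e\,\mathcal E(\nu)-\e\int\phi\,d\nu .
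$$
It is upper semi-continuous for weak convergence.

We claim that $H$ attains its maximum. Write a maximizing sequence $\nu_j$ as images of normalized measures $\rho_j$ under affine maps $T_j$. We may assume that the densities of $\rho_j$ converge, pointwise and in $L^1$, to a normalized density. The integrals $\int\phi\circ T_j\,d\rho_j$ are bounded. If $(T_j)$ were unbounded, we would have $|T_jx|\to\infty$ almost everywhere along a subsequence, which contradicts Fatou's lemma. So a subsequence of $(T_j)$ converges, and the corresponding $\nu_j$ converge weakly to a maximizer $\nu\in\overline\M$.

Suppose that the support of $\nu$ has dimension at least $2$, and apply Lemma \ref{split}. We obtain
$$
\sum_k\big(H(\nu_{k,\eta})+H(\nu_{k,-\eta})-2H(\nu)\big)=2\e\eta^2\sum_k\mathcal E(u_k\nu)+O(|\eta|^3).
$$
Indeed, the terms which are linear in $\nu_{k,\pm\eta}-\nu$ cancel up to $O(|\eta|^3)$, because $\sum w_k=0$. The non-linear contribution of $h$ is $O(\eta^4)$, because $\nu_{k,\eta}(A)-\nu(A)=O(\eta^2)$. The right-hand side is positive for small $\eta\neq0$, which contradicts maximality.

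Thus (\ref{low}) applies to $\nu$, and
$$
\mu(F)-\e\int\phi\,d\mu\le H(\mu)\le H(\nu)\le c+\e .
$$
We conclude by letting $\e\to0$.\qed

\medskip
{\bf Step 2: The one-dimensional inequality.}

\medskip
Let $\nu\in\M(\R)$. Its density $\psi$ is continuous and positive, with $\psi(\pm\infty)=0$. It increases strictly up to a point $m$ and decreases strictly afterwards. Put $\psi_-(x)=\psi(\min(x,m))$ and $\psi_+(x)=\psi(\max(x,m))$. For $0\le h\le\psi(m)$ and $a,b\in[-\infty,+\infty]$, let
$$
P(h)=\int_\R(\psi-h)_+,\qquad R^-_a(h)=\int_a^{+\infty}(h-\psi_-)_+,\qquad R^+_b(h)=\int_{-\infty}^b(h-\psi_+)_+ .
$$
We say that $(f,A)$ is {\it admissible} if $A\subset\R$ is closed and non-empty, $f:\R\to[0,1]$ is measurable and vanishes almost everywhere on $A$, and $\int_Lf\le\theta|L|$ for every segment $L$ meeting $A$.

\begin{Lem}\label{dual}
Let $(f,A)$ be admissible and $\nu(A^c)\le q$, where $0<q<1$. There are $a\le m\le b$ in $[-\infty,+\infty]$ with $\nu((a,b))=q$ such that
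\begin{equation}\label{dualineq}
\int f\,d\nu\le\theta q+(1-\theta)P(h_1+h_2)+\theta R_a^-(h_1)+\theta R_b^+(h_2)
\end{equation}
for all $h_1,h_2\ge0$ with $h_1+h_2\le\psi(m)$.
\end{Lem}

\pf Put $g=f-\theta$. Let $J$ be an interval whose left endpoint lies in $A$, and let $w\ge0$ be non-increasing and integrable on $J$. The level sets of $w$ are bounded intervals issued from that endpoint, so $\int_Jgw\le0$. The same holds for a right endpoint in $A$ and a non-decreasing $w$. In particular, $\int_Jg\psi\le0$ for every component $J$ of $A^c$ which does not contain $m$.

Let $J=(a_0,b_0)$ be the component containing $m$, with $a_0=b_0=m$ if $m\in A$. Then
$$
\int f\,d\nu\le\theta q+\int_Jg\psi .
$$
Choose $a\le a_0$ and $b\ge b_0$ with $\nu((a,b))=q$. We may assume that $h_1=0$ if $a=-\infty$ and that $h_2=0$ if $b=+\infty$, since otherwise the right-hand side of (\ref{dualineq}) is infinite. The functions
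$$
w_1=\min\big(h_1,(\psi_+-h_2)_+\big),\qquad w_2=\min\big(h_2,(\psi_--h_1)_+\big)
$$
are respectively non-increasing and non-decreasing, and are integrable on $J$. Hence $\int_Jg(w_1+w_2)\le0$. Considering separately $x\le m$ and $x\ge m$, we see that
$$
\psi-w_1-w_2=(\psi-h_1-h_2)_+-(h_1-\psi_-)_+-(h_2-\psi_+)_+ .
$$
Multiply by $g$, integrate over $J$, and use $-\theta\le g\le1-\theta$.\qed

\begin{Prop}\label{line}
Under the hypotheses of Lemma \ref{dual}, there is a pair $(I,B)$ with $\nu(B^I)=q$ and $\int f\,d\nu\le\nu\langle I,B\rangle$.\\
i) It can be chosen so that either $I$ is a point, or $B$ has endpoints $x<m<y$ (one of them possibly infinite) and $I=\{\psi\ge\psi(x)+\psi(y)\}$.\\
ii) If $\psi$ is log-concave, it can instead be chosen so that $B$ is a half-line whose endpoint belongs to $I$.
\end{Prop}

\pf Let $a,b$ be given by Lemma \ref{dual}. At least one of them is finite.

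i) Suppose first that $\psi(a)+\psi(b)\ge\psi(m)$. Choose $h_1\le\psi(a)$ and $h_2\le\psi(b)$ with sum $\psi(m)$. The right-hand side of (\ref{dualineq}) is then $\theta q$. We take $I=\{m\}$, and for $B$ the closure of $(a,b)$.

Otherwise, put $h_1(r)=\psi(a+r)$ and $h_2(r)=\psi(b-r)$. Their sum reaches $\psi(m)$ for the first time at some $r_0$ with $0<r_0\le\min(m-a,b-m)$. For $0\le r\le r_0$, the set $I(r)=\{\psi\ge h_1(r)+h_2(r)\}$ is a compact interval contained in $B(r)=[a+r,b-r]\cap\R$. Its length is continuous in $r$, positive at $0$ and zero at $r_0$. So there is $r\in(0,r_0)$ with $\theta r=(1-\theta)|I(r)|$. For this $r$, write $I=I(r)$ and $B=B(r)$. Then $B^I$ is the closure of $(a,b)$, and
$$
P(h_1+h_2)=\nu(I)-(h_1+h_2)|I|,\qquad R_a^-(h_1)+R_b^+(h_2)=(h_1+h_2)r-q+\nu(B).
$$
The right-hand side of (\ref{dualineq}) is therefore exactly $\nu\langle I,B\rangle$.

ii) Let $p=1-q$, $\omega_1=\nu((-\infty,a))/p$ and $\omega_2=\nu((b,+\infty))/p$, so that $\omega_1+\omega_2=1$. Define $a^*\ge a$ and $b^*\le b$ by $\nu((-\infty,a^*))=\nu((b^*,+\infty))=p$. We claim that
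\begin{equation}\label{scal}
R_b^+(\omega_2k)\le\omega_2R^+_{b^*}(k)\qquad(0\le k\le\psi(m)).
\end{equation}
This is trivial if $b=+\infty$. Otherwise fix $v\ge0$. The function $x\mapsto\nu((x,+\infty))/\psi_+(x-v)$ is non-increasing. Indeed, for $x\le m+v$ its denominator is constant. For $x\ge m+v$ it equals $\int_0^\infty\psi(x+u)/\psi(x-v)\,du$, and the integrand is non-increasing in $x$ by log-concavity. Comparing the values at $b$ and $b^*$ gives $\psi_+(b-v)\ge\omega_2\psi_+(b^*-v)$. Since $R_b^+(h)=\int_0^\infty(h-\psi_+(b-v))_+dv$, this proves (\ref{scal}).

Symmetrically, $R_a^-(\omega_1k)\le\omega_1R_{a^*}^-(k)$. Apply (\ref{dualineq}) with $h_i=\omega_ik_i$, where $k_1,k_2\in[0,\psi(m)]$. Since $P$ is convex,
\begin{align*}
\int f\,d\nu\le{}&\omega_1\big[\theta q+(1-\theta)P(k_1)+\theta R^-_{a^*}(k_1)\big]\\
&+\omega_2\big[\theta q+(1-\theta)P(k_2)+\theta R^+_{b^*}(k_2)\big].
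\end{align*}
If $b^*\le m$, take $k_2=\psi(m)$. The second bracket is then $\theta q$, the value of the pair $(\{b^*\},(-\infty,b^*])$. If $b^*>m$, apply the construction of i) to the interval $(-\infty,b^*)$, for which $h_1=0$. It provides $k_2$ such that the bracket is the value of a pair $([x,y],(-\infty,y])$ with $B^I=(-\infty,b^*]$. The first bracket is treated in the same way, and we keep the better of the two pairs.\qed

\begin{Lem}\label{cont}
The supremum in (\ref{Psi}) is attained, and $\Psi_\M$ is right-continuous.
\end{Lem}

\pf Let $q_j\downarrow q$ and $\ell=\lim\Psi_\M(q_j)$. Then $\ell\ge\Psi_\M(q)\ge\theta q>0$. Choose normalized $\nu_j$ and pairs with $\nu_j(B_j^{I_j})\le q_j$ and $\nu_j\langle I_j,B_j\rangle\to\ell$. We may assume that $\nu_j\to\nu\in\M(\R)$ in total variation.

Since $\ell>0$, the $B_j$ meet a fixed compact set. Since $q<1$, the lengths $|I_j|$ are then bounded. If $I_j$ goes to infinity along a subsequence, we replace it by a point of $B_j$ in that compact set, which does not change the limit $\ell$. Passing to a subsequence along which all endpoints converge in $[-\infty,+\infty]$, we get a pair with $\nu(B^I)\le q$ and $\nu\langle I,B\rangle=\ell$. Both assertions follow.\qed

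\noindent{\bf Proof of Theorem \ref{Main}: }
After Fact \ref{stripes}, it remains to bound $\mu(F)$ when $\mu(F_t)\le q$. Let $q<q'<1$ and $A=F_t^c$. Consider a needle $\nu$ on a line $D$, with $\nu(A)\ge1-q'$. By continuity, $|F\cap L|\le\theta|L|$ for every segment $L\subset D$ meeting $\overline{A\cap D}$. By Lebesgue's density theorem, $F\cap\overline{A\cap D}$ then has length zero. So $(\one_{F\cap D},\overline{A\cap D})$ is admissible, and Proposition \ref{line} gives $\nu(F)\le\Psi_\M(q')$. Theorem \ref{Loc}, applied to $F\cap F_t$ and $A$, yields
$$
\mu(F)=\mu(F\cap F_t)\le\Psi_\M(q').
$$
Let $q'\downarrow q$ and use Lemma \ref{cont}.\qed

\medskip
{\bf Step 3: The extremal cases.}

\medskip
Take a maximizer $(\nu,I,B)$ in (\ref{Psi}). By (\ref{pairadm}) with $\e=0$, the couple $(f_{I,B},\overline{\R\setminus B^I})$ is admissible. Applying Proposition \ref{line} to it, we may assume that $\nu(B^I)=q$, and that the pair has the form ii) if $\M=\G_\ka$ and the form i) if $\M=\St_s$.

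For $\G_\ka$, after an affine change of variable, $\nu$ is normalized, $I=[x,y]$, $B=(-\infty,y]$ and $B^I=(-\infty,b]$. If $G$ denotes the distribution function of $\nu$, then
\begin{equation}\label{half}
G(b)=q,\qquad y=\theta b+(1-\theta)x,\qquad\nu\langle I,B\rangle=G(y)-(1-\theta)G(x).
\end{equation}
Conversely, every $x\le b$ defines such a pair.

\medskip
\noindent{\bf Proof of Theorem \ref{Gauss}: }
The cases $p=0$ and $p=1$ are trivial. Otherwise let $q=1-p$ and take $G=\Phi$ in (\ref{half}). For $x<b$, the derivative of the value with respect to $x$ is $(1-\theta)(\Phi'(y)-\Phi'(x))$, which has the sign of $-(x+y)$. If $b\le0$, the maximum is at $x=b$ and equals $\theta q$. If $b>0$, it is at $y=-x=b/t$ and equals $1-(2-\theta)\Phi(-b/t)$. In both cases $\Psi_{\G_1}(q)=1-D_t(p)$. Theorem \ref{Main} and affine invariance conclude the proof.\qed

\noindent{\bf Proof of Theorem \ref{Extr} i): }
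We compare the maximizer $\nu$ with $\nu_z$ through the profiles $\I=\psi\circ G^{-1}$ and $\I_z=G_z'\circ G_z^{-1}$, a classical tool in one-dimensional isoperimetry (see Bobkov \cite{B}). They are continuous on $[0,1]$ and vanish only at the endpoints. On $(0,1)$ the derivative $\I'=-V'\circ G^{-1}$ is locally Lipschitz, and almost everywhere
$$
\I''=-\lambda/\I,\qquad\hbox{where}\quad\lambda=V''\circ G^{-1}\in[1,\ka].
$$
The corresponding function $\lambda_z$ equals $\ka$ on $(0,\zeta)$ and $1$ on $(\zeta,1)$, where $\zeta=G_z(z)$. The difference $\Delta=\I_z-\I$ satisfies
$$
\Delta''=c\,\Delta+\frac{\lambda-\lambda_z}{\I_z},\qquad\hbox{with}\quad c=\frac{\lambda}{\I\,\I_z}>0 .
$$
So $\Delta''\le c\Delta$ on $(0,\zeta)$ and $\Delta''\ge c\Delta$ on $(\zeta,1)$. This has two consequences.

\smallskip
(a) If $u\le\zeta$ and $\Delta(u)\ge0$ (resp. $>0$), then $\Delta\ge0$ (resp. $>0$) on $(0,u)$.

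(b) If $u\ge\zeta$ and $\Delta(u)\le0$ (resp. $<0$), then $\Delta\le0$ (resp. $<0$) on $(u,1)$.

\smallskip\noindent
We prove (a), the proof of (b) being symmetric. On a component of $\{\Delta<0\}\cap(0,u)$, the function $\Delta$ would be concave with zero boundary values, which is impossible. If moreover $\Delta(u_0)=0$ with $0<u_0<u$, then $\Delta'(u_0)=0$, so $0\le\Delta(v)\le\int_{u_0}^v(v-w)c(w)\Delta(w)\,dw$ for $u_0\le v<u$. Gronwall's lemma then gives $\Delta(u)=0$.

In particular $\I_{-\infty}\le\I\le\I_{+\infty}=\sqrt\ka\,\I_{-\infty}$. Once its mode is moved to $0$, the density of $\nu_z$ depends continuously on $z\in[-\infty,+\infty]$, locally uniformly and in $L^1$. So we can choose $z$ such that $\Delta$ vanishes at $u_1=G(y)$. If $u_1\le\zeta$, then (a) gives $\Delta\ge0$ on $[0,u_1]$ and $\Delta\le0$ on $[u_1,\zeta]$, and then (b) gives $\Delta\le0$ on $[\zeta,1]$. The case $u_1\ge\zeta$ is symmetric. In both cases, $\Delta\ge0$ to the left of $u_1$ and $\Delta\le0$ to its right.

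The map $T=G_z^{-1}\circ G$ transports $\nu$ to $\nu_z$. Its derivative $(\I/\I_z)\circ G$ is at most $1$ on $B$ and at least $1$ outside $B$. Hence $(TB)^{TI}\subset T(B^I)$, and $(\nu_z,TI,TB)$ is also a maximizer. This inclusion means that $Ty\le\theta b_z+(1-\theta)Tx$, and the formula for $\Psi_{\G_\ka}$ follows.

Next, the map $S=\Phi^{-1}\circ G$ satisfies $1\le S'\le\sqrt\ka$. Therefore $SB+\frac{\tau-1}2(SI-SI)\subset S(B^I)$. Replacing $\theta$ by $\frac2{\tau+1}\ge\theta$ can only increase the value of a pair. So $\Psi_{\G_\ka}(q)\le1-D_\tau(1-q)$, which is (\ref{tau}).

Finally let $p=1-q$ and $u=1-G(x)\in[p,1)$. By (\ref{half}) and the log-concavity of $1-G$,
$$
1-\Psi_{\G_\ka}(q)\ge p^\theta u^{1-\theta}+(1-\theta)(1-u)=p^\theta+(1-\theta)\int_u^1\big(1-(p/v)^\theta\big)dv>p^\theta .
$$
For the limit, approximate the density $e^{-x}\one_{[0,+\infty)}$ as in Remark 1 and take $I=B=[0,a]$, with $e^{-a/\theta}>p$. This gives $\lim_{\ka\to\infty}\Psi_{\G_\ka}(q)\ge1-e^{-a}$, and $e^{-a}$ can be taken arbitrarily close to $p^\theta$.\qed

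\noindent{\bf Proof of Theorem \ref{Extr} ii): }
We may assume that $\nu=\sigma$. It suffices to find a symmetric maximizing pair with $\sigma(B^I)=q$. If $I$ is a point, the value is $\theta q$, which is also the value of $(\{0\},[-b,b])$. Otherwise, up to a reflection, $I=[-c,c]$ and $B$ has endpoints $-y_1$ and $y_2$, where
$$
0<c\le y_1\le y_2\le+\infty,\qquad y_1<+\infty,\qquad\psi(c)=\psi(y_1)+\psi(y_2).
$$
Suppose that $y_1<y_2$. Put $r=(t-1)c$ and $\alpha=(1+\beta)/2$. Keeping $I$ fixed, increase $y_1$ and decrease $y_2$ so that a mass $\delta$ passes from the left tail of $\R\setminus B^I$ to the right one. The derivative of $\sigma(B)$ at $\delta=0^+$ is $\rho(y_1)-\rho(y_2)$, where
$$
\rho(y)=\frac{\psi(y)}{\psi(y+r)}=\Big(1+r\,\frac{2y+r}{1+y^2}\Big)^{\alpha},\qquad\rho(+\infty)=1 .
$$
By maximality, $\rho(y_1)\le\rho(y_2)$. Hence $y_2$ is finite, and after division by $y_2-y_1$ this inequality becomes
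\begin{equation}\label{asym}
2y_1y_2+r(y_1+y_2)\le2 .
\end{equation}
If $s\le-1$, then $\alpha\le1$. Since $y_1y_2<1$ by (\ref{asym}), we reach the contradiction
$$
(1+c^2)^{-\alpha}=(1+y_1^2)^{-\alpha}+(1+y_2^2)^{-\alpha}\ge\frac1{1+y_1^2}+\frac1{1+y_2^2}>1 .
$$
For any $s<0$, (\ref{asym}) gives $y_1(y_1+r)<1$. Since $y_1+r\le ty_1$, we get $y_1+r<\sqrt t$, and so $1-q>\sigma([\sqrt t,+\infty))$. Thus, under either hypothesis, $y_1=y_2$.\qed

\end{document}
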